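\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theoremmain}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tang}{tang}

\title{Tangencies and special separatrices of dicritical foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe how the semimodule of differential values varies among the separatrices through a dicritical divisor of a plane foliation, for any number of Puiseux pairs. One tangency point between the foliation and the divisor forces the general separatrix to have the generic semimodule. When the divisor is the last one in the minimal resolution of the separatrices, we construct a Wronskian that detects exactly those with a special semimodule. This gives a Pl\"ucker formula for their number, and a necessary and sufficient condition for the semimodule to be constant.
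\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A dicritical foliation in $(\C^2,0)$ carries a one-parameter family of invariant branches with the same topological type, and so it traces a curve in Zariski's moduli space \cite{Zar}. That space is stratified by the semimodule of differential values
$$\Lambda_C=\{\nu_C(\omega)\ :\ \omega\in\Omega^1_{(\C^2,0)},\ \gamma^*\omega\ne0\},$$
where $\gamma$ is a primitive parametrization of the branch $C$ and $\nu_C(\omega)=\ord_t(\gamma^*\omega/dt)+1$. The classification of Hefez and Hernandes \cite{HH} is built on this invariant. In this paper we ask which stratum contains the general member of the family, which members leave that stratum, and how many of them there are.

Let $E$ be a divisor over the origin and let $\pi:M\to(\C^2,0)$ be the shortest sequence of blow-ups producing it. A point of $E$ is {\em free} if it is a smooth point of $\pi^{-1}(0)$, and a {\em corner} otherwise. The set $\Curv(E)$ of {\em curvettes} consists of the images of the smooth germs transversal to $E$ at free points. A curvette with general Puiseux coefficients has a well defined semimodule $\Lambda_E$, the {\em generic semimodule} of $E$. We call $E$ a {\em satellite divisor} if it has two corners. This means that the curvettes are singular and $\pi$ is their minimal embedded resolution. If moreover they are cusps, that is, they have one Puiseux pair, then $E$ is {\em cuspidal}.

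The divisor $E$ is {\em dicritical} for a foliation $\F$ if it is not invariant by the strict transform $\pi^*\F$. In that case, let $P\in E$ be a free point at which $\pi^*\F$ is regular, and let $r$ be the intersection multiplicity of $E$ with the leaf through $P$. If $r=1$, then $P$ is a {\em transversal point}, and the leaf gives a separatrix $C_P\in\Curv(E)$. If $r\geq2$, then $P$ is a {\em tangency point of order $r$}. All but finitely many of the $C_P$ have the same semimodule $\Lambda_\F$. We call the others {\em special}, and $\F$ is {\em $\Lambda$-constant} if there are none. Finally, $\F$ is {\em totally $E$-dicritical} if all the free points of $E$ are transversal and $\pi^*\F$ has normal crossings at the corners, which means that it is regular there and the other exceptional component is a leaf.

Previous work on this question concerns totally dicritical foliations with a cuspidal divisor. G\'omez-Mart\'inez \cite{Gom} used jacobian curves to find conditions under which the Zariski invariant of $C_P$ is constant. Cano, Corral and Senovilla-Sanz \cite{CCS} showed that the dicritical forms in an extended standard basis of a cusp define $\Lambda$-constant foliations. Corral, G\'omez-Mart\'inez and Senovilla-Sanz \cite{CGS}, whose paper is our starting point, proved that $\F$ is $\Lambda$-constant when it satisfies a transversality property and a bound on its divisorial value. On the side of curves, the generic semimodule of a topological class was computed by Delorme \cite{Del} for cusps and by Fortuny Ayuso and Rib\'on \cite{FR1} in general. The latter authors also describe, one Puiseux coefficient at a time, where the semimodule can jump \cite{FR2}. These descriptions rely on the coefficients being free to vary independently. Along a foliation they are all functions of one parameter.

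Our first result holds for every foliation and every dicritical divisor.

\begin{theoremmain}\label{th:generic}
If a dicritical divisor $E$ of $\F$ contains a tangency point, then $\Lambda_\F=\Lambda_E$. In particular, all but finitely many of the separatrices $C_P$ have the least Tjurina number in $\Curv(E)$.
\end{theoremmain}

There is no genericity assumption on $\F$ or on the tangency. For a cuspidal divisor, $\Lambda_E$ is Delorme's semimodule, so the conclusion depends only on the Puiseux pair. For several Puiseux pairs, genericity has to be understood inside $\Curv(E)$, because $E$ fixes the first coefficients of the branches. A tangency also forces the analytic type to move.

\begin{theoremmain}\label{th:moduli}
Let $E$ be a satellite divisor whose general curvettes are not all analytically equivalent. If $E$ is dicritical for $\F$ and contains a tangency point, then each analytic class contains only finitely many of the separatrices $C_P$.
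\end{theoremmain}

We now turn to the special separatrices. Let $E$ be satellite, and let $N$ be the intersection multiplicity of two curvettes through different points of $E$. Let $\Theta_E$ be the set of divisorial values of the 1-forms for which $E$ is invariant. It is contained in the semimodule $\Lambda$ of every curvette, and we put
\begin{equation}\label{eq:dD}
d(\Lambda)=\sharp(\Lambda\smallsetminus\Theta_E),\qquad D(\Lambda)=\sum_{\lambda\in\Lambda\smallsetminus\Theta_E}(2\lambda-N).
\end{equation}
For cusps with semigroup $\Gamma=\langle n,m\rangle$, we have $N=nm$ and $\Theta_E=\Gamma\smallsetminus\{0\}$. Coordinates $(X,Y)$ at the last center of blow-up identify $E$ with $\mathbb P^1$, the corners being given by $XY=0$. We write $\tang_P$ for the tangency index of $\pi^*\F$ with $E$ at $P$.

\begin{theoremmain}\label{th:plucker}
Let $E$ be a satellite divisor, dicritical for $\F$, and put $d=d(\Lambda_\F)$, $D=D(\Lambda_\F)$. The determinant $\Delta_\F(X,Y)$ defined in \eqref{eq:Delta} is a nonzero homogeneous rational function of degree $D$. Its orders $w_P$ at the points of $E$ therefore satisfy
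$$\sum_{P\in E}w_P=D,$$
and they have the following properties.
\begin{itemize}
\item[(i)] At a transversal point, $w_P\geq0$, and $w_P>0$ if and only if $C_P$ is special.
\item[(ii)] At a tangency point of order $r$, $w_P=d-rD$.
\item[(iii)] At a corner with normal crossings, $w_P\geq0$.
\item[(iv)] At every point, $w_P\geq-(1+\tang_P)D$.
\end{itemize}
\end{theoremmain}

Thus special separatrices behave like the Weierstrass points of a linear series, and each tangency of order $r$ adds $rD-d$ to the total weight of the other points. For totally dicritical foliations we obtain an answer to the question studied in \cite{CGS}, with no restriction on the number of Puiseux pairs or on the divisorial value.

\begin{theoremmain}\label{th:total}
Let $E$ be a satellite divisor.
\begin{itemize}
\item[(a)] If $\F$ is totally $E$-dicritical, then $\Delta_\F$ is a polynomial and $\F$ has at most $D(\Lambda_\F)$ special separatrices. Moreover, $\F$ is $\Lambda$-constant if and only if $\Delta_\F$ is a monomial.
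\item[(b)] A general totally $E$-dicritical foliation has $\Lambda_\F=\Lambda_E$ and exactly $D(\Lambda_E)$ special separatrices, counted with the weights $w_P$. It is $\Lambda$-constant only if all the curvettes of $E$ have the same semimodule.
\item[(c)] The semimodule of any curvette of $E$ is $\Lambda_\F$ for some $\Lambda$-constant totally $E$-dicritical foliation $\F$.
\end{itemize}
\end{theoremmain}

In (b), general means that a finite jet of the foliation at the last center lies in a nonempty Zariski open set. Part (c) is due to \cite{CCS} for cusps. It shows that Theorem~\ref{th:generic} needs the tangency.

The proofs have two ingredients. In Section~\ref{sec:monomial} we show that all the 1-forms needed to compute $\Lambda_C$ have monomial initial parts along $E$. In Section~\ref{sec:tangency} we rescale the leaves as they approach a tangency point. They converge to the graph of $(1-s)^{1/r}$, and the equations of the special strata become minors of a triangular Toeplitz matrix. A positivity argument, given in Appendix~\ref{sec:appendix}, shows that none of these minors vanishes. The determinant $\Delta_\F$ is studied in Section~\ref{sec:wronskian}, and Section~\ref{sec:total} contains the proof of Theorem~\ref{th:total}.

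\section{Differential and divisorial values}\label{sec:prelim}

We write $\mathcal O=\C\{x,y\}$ and $\Omega^1=\Omega^1_{(\C^2,0)}$. Smooth branches have $\Lambda_C=\mathbb Z_{>0}$, so we only consider singular ones. Let $C$ have multiplicity $n$, semigroup $\Gamma_C$ and primitive parametrization $\gamma(t)$, and choose $x$ with $\nu_C(x)=n$. Conductors are denoted by $c(\Gamma_C)$ and $c(\Lambda_C)$. If we expand
$$\gamma^*\omega=\sum_{\lambda\geq1}[\omega]_\lambda\,t^\lambda\,\frac{dt}t,$$
then, for every $\ell\geq1$,
\begin{equation}\label{eq:rank}
\sharp(\Lambda_C\cap[1,\ell])=\operatorname{rank}\big(\omega\mapsto([\omega]_1,\ldots,[\omega]_\ell)\big).
\end{equation}
The jets of the curvettes of a divisor $E$ form an irreducible variety, and rank is lower semicontinuous. Hence $\Lambda_E$ is the semimodule that maximizes all the numbers \eqref{eq:rank} on $\Curv(E)$. The Tjurina number of $C$ is $c(\Gamma_C)-\sharp(\Lambda_C\smallsetminus\Gamma_C)$ by Berger's formula \cite{Ber}, so it is least when $\Lambda_C=\Lambda_E$.

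We will use the symmetry of values in the Gorenstein ring $\mathcal O_C$ (see \cite{Pol}). For a fractional ideal $\mathfrak a$, an integer $i$ is the order of an element of $(\mathcal O_C:\mathfrak a)$ if and only if $c(\Gamma_C)-1-i$ is not the order of an element of $\mathfrak a$.

\begin{Lemma}\label{lem:duality}
There is a form $\eta=A\,dx+B\,dy$ with $\gamma^*\eta=0$ and $\nu_C(B)=i$ if and only if $c(\Gamma_C)-1+n-i\notin\Lambda_C$.
\end{Lemma}
\begin{proof}
The set of orders of $\mathfrak a=\mathcal O_C\,t\dot x+\mathcal O_C\,t\dot y$ is $\Lambda_C$. The solutions of $A\dot x+B\dot y=0$ in $\mathcal O_C$ are the pairs $(-g\,t\dot y,\ g\,t\dot x)$ with $g\in(\mathcal O_C:\mathfrak a)$, and $\ord_t(g\,t\dot x)=\ord_tg+n$.
\end{proof}

Take coordinates $(t,v)$ at a free point of $E$, with $E=\{t=0\}$. The {\em divisorial value} $\nu_E$ of a function, a 1-form or a 2-form is the largest power of $t$ dividing its pull-back, forms being written in the frame $dt/t,\ dv$ (see \cite{CCS,CGS}). Thus a 1-form with $\nu_E(\omega)=k$ is
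$$\pi^*\omega=t^k\Big(\mathcal A\,\frac{dt}t+\mathcal B\,dv\Big).$$
Its {\em residue} $\mathcal A(0,v)$ is defined up to a unit. We say that $\omega$ is {\em resonant} if the residue is identically zero, that is, if $E$ is dicritical for $\omega=0$. So $\Theta_E$ is the set of divisorial values of the non-resonant forms. For a curvette $C$ through $P$ we have $\nu_C(\omega)\geq k$, with equality if and only if the residue does not vanish at $P$.

Suppose that $E$ is dicritical for $\F$. Near any point $P\in E$, take coordinates with $E=\{t=0\}$ and define $\pi^*\F$ by $Q\,dv+R\,dt=0$, with $Q,R$ coprime. Then $\tang_P=\ord_PQ(0,v)$. Put $\mathbf v=\partial_t-(R/Q)\partial_v$. If the separatrices are parametrized by $t$, then
\begin{equation}\label{eq:coefficients}
[\omega]_\lambda=\frac1{(\lambda-1)!}\,\mathbf v^{\lambda-1}\big(\pi^*\omega(\mathbf v)\big)\big|_E.
\end{equation}
These functions are meromorphic on $E$ near $P$ and holomorphic at the transversal points. Only finitely many forms and indices matter in \eqref{eq:rank}, and $E$ is compact. Therefore the ranks \eqref{eq:rank} of $C_P$ take their maximal values outside a finite set of points. This justifies the definition of $\Lambda_\F$.

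\section{Monomial forms for a satellite divisor}\label{sec:monomial}

In this section $E$ is satellite. Its curvettes have Puiseux parametrizations
\begin{equation}\label{eq:puiseux}
x=t^n,\qquad y=\phi(t^e)+\sum_{i\geq\beta}u_it^i,\quad u_\beta\neq0.
\end{equation}
Here $\beta$ is the last characteristic exponent, $e\geq2$ is the greatest common divisor of $n$ and the previous ones, $\gcd(e,\beta)=1$, and $\phi$ is a fixed polynomial of degree less than $\beta/e$. Put
$$x=\tau^{n/e},\qquad Z=y-\phi(\tau),\qquad F=\prod_\zeta\big(y-\phi(\zeta\tau)\big)\in\C[x,y],$$
where $\zeta$ runs over the roots of unity of order dividing $n/e$. For $\zeta\neq1$, the integer $o_\zeta=\ord_\tau(\phi(\tau)-\phi(\zeta\tau))$ is less than $\beta/e$. With $\kappa=\sum_{\zeta\neq1}o_\zeta$, the last generator of the semigroup is $\bar\beta=\nu_C(F)=\beta+e\kappa$. We will use the numbers
$$N=e\bar\beta,\qquad L=(e-1)\bar\beta,\qquad K=n+\beta.$$
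Recall from \cite{Zar} that $c(\Gamma_C)=N-K+1$.

The last stage of the resolution is toric. Write $(e,\beta)=(e',\beta')+(e'',\beta'')$ with positive integers such that $e'\beta''-e''\beta'=1$. At the last center $O$ there are coordinates $(X,Y)$ in which the exceptional divisor is $XY=0$ and
$$\tau=X^{e'}Y^{e''},\qquad Z=X^{\beta'}Y^{\beta''}.$$
The value $\nu_E$ is the order at $O$, in the frame $dX/X,\ dY/Y$ for forms. The interval $\mathcal I=(\beta'/e',\beta''/e'')$ contains $\beta/e$ and no integer, so $o_\zeta\leq\beta'/e'$. It follows that $Z/\tau^{o_\zeta}$ vanishes at $O$, and near $O$ we have
\begin{equation}\label{eq:units}
y-\phi(\zeta\tau)=\text{unit}\cdot\tau^{o_\zeta},\qquad F=\text{unit}\cdot\tau^\kappa Z,\qquad F_y=\text{unit}\cdot\tau^\kappa
\end{equation}
for $\zeta\ne1$. Also, $dx\wedge dy$ is a constant times $\tau^{n/e}Z\,\frac{dX}X\wedge\frac{dY}Y$, so $\nu_E(dx\wedge dy)=K$.

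\begin{Definition}
A function is {\em monomial} if near $O$ it is $X^pY^{p'}$ times a unit. A 1-form is {\em monomial} if near $O$ it is
$$X^pY^{p'}\Big(U\,\frac{dX}X+V\,\frac{dY}Y\Big),\qquad (U(O),V(O))\neq(0,0).$$
\end{Definition}

In the chart $t=X$, $v=Y/X$, a monomial form with $k=p+p'$ becomes
\begin{equation}\label{eq:monomial}
t^kv^{p'}\Big((U+V)\frac{dt}t+V\,\frac{dv}v\Big).
\end{equation}
It is resonant if and only if $U(O)+V(O)=0$, and then it defines a totally $E$-dicritical foliation. For monomial functions and non-resonant monomial forms, $\nu_C=\nu_E$ for every curvette $C$.

\begin{Lemma}\label{lem:monomial}
Every $h\in\mathcal O$ with $\nu_E(h)<N$ is monomial. Every $\omega\in\Omega^1$ with $\nu_E(\omega)<L+\beta$ is monomial.
\end{Lemma}
\begin{proof}
For $q\in\mathcal I$, let $\nu_q$ and $\In_q$ be the order and the initial part for the weights $(1,q)$ on $(\tau,Z)$. Forms are written in the frame $d\tau/\tau,\ dZ/Z$. Note that $\nu_E=e\,\nu_{\beta/e}$. We first show that
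\begin{equation}\label{eq:support}
\begin{aligned}
i&\geq j\kappa&&\text{if $\tau^iZ^j$ occurs in $\In_qh$},\\
i&\geq(j-1)\kappa&&\text{if $\tau^iZ^j$ occurs in $\In_q\omega$}.
\end{aligned}
\end{equation}
For $h$, it is enough to consider the term with largest $j$. This $j$ is the number of Puiseux roots $y_l$ of $h$ with $\ord_\tau(y_l-\phi)\geq q$, and every other root contributes $\ord_\tau(y_l-\phi)$ to $i$. By conjugation, for each $\zeta\neq1$ there are $j$ roots agreeing with $\phi(\zeta\tau)$ to order at least $q$. These sets of roots are disjoint, and each root in the set for $\zeta$ contributes $o_\zeta$. Hence $i\geq j\kappa$. For $\omega=A\,dx+B\,dy$, write
$$F_y\,\omega=x(AF_y-BF_x)\frac{dx}x+FB\,\frac{dF}F.$$
The initial parts of $dx/x$ and $dF/F$ are the independent constant forms $(n/e)\,d\tau/\tau$ and $\kappa\,d\tau/\tau+dZ/Z$. So every monomial of $\tau^\kappa\In_q\omega$ occurs in the initial part of an element of $\mathcal O$. This proves \eqref{eq:support}.

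Suppose that $\omega\ne0$ is not monomial. Then its Newton polygon in $(X,Y)$ has a compact side, so for some $q\in\mathcal I$ the form $\In_q\omega$ contains two monomials $\tau^iZ^j$ and $\tau^{i+p}Z^{j-l}$, with $l>0$ and $p/l=q$. The vector $(l,p)$ is a combination of $(e',\beta')$ and $(e'',\beta'')$ with positive integer coefficients. Thus $j\geq l\geq e$ and $p\geq\beta$. If $q\leq\beta/e$, then
$$\nu_E(\omega)\geq e\,\nu_q(\omega)\geq e(i+p)\geq e(e-1)\kappa+e\beta=L+\beta.$$
If $q>\beta/e$, convexity shows that any monomial $\tau^{i_0}Z^{j_0}$ of $\In_{\beta/e}\omega$ has $j_0\geq j\geq e$. Then $\nu_E(\omega)=ei_0+\beta j_0\geq L+\beta$ by \eqref{eq:support}. For functions, the same argument gives the bound $e^2\kappa+e\beta=N$.
\end{proof}

The next lemma uses logarithmic forms along the semiroot $F=0$ to produce differential values, as is done by de Abreu and Hernandes \cite{AH}.

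\begin{Lemma}\label{lem:large}
Every integer $k\geq L$ is the divisorial value of a non-resonant monomial form.
\end{Lemma}
\begin{proof}
Write $k=j\bar\beta+ep$ with $0\leq j<e$, so that $p\geq0$. If $j\geq1$, take
$$\omega=F^j\sum_\zeta(\zeta\tau)^p\,d\log\big(y-\phi(\zeta\tau)\big).$$
This form is holomorphic in $(\tau,y)$ and invariant under $\tau\mapsto\zeta\tau$, so it belongs to $\Omega^1$. By \eqref{eq:units} it is monomial of value $k$, and $U(O)+V(O)$ is a nonzero multiple of $\beta+e\sum_{\zeta\neq1}\zeta^po_\zeta$. This number is not zero, because $\beta/e$ is not an algebraic integer.

If $j=0$, then $p>\kappa$. The function $h=F\sum_\zeta(\zeta\tau)^{p-\kappa}/(y-\phi(\zeta\tau))$ belongs to $\mathcal O$ and is $\tau^p$ times a unit at $O$. We take $\omega=dh$.
\end{proof}

The two lemmas give $\mathbb Z_{\geq L}\subset\Theta_E\subset\Lambda_C$ for every curvette $C$. We may therefore work with the finite dimensional spaces
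$$W=\Omega^1/\{\nu_E\geq L\},\qquad W_C=\Omega^1/\{\nu_C\geq L\}.$$
All the forms of a given value $k<L$ have the same monomial $X^pY^{p'}$, since otherwise the sum of two of them would contradict Lemma~\ref{lem:monomial}. Hence, in each graded piece of $W$, the resonant classes form a subspace of dimension at most one and codimension at most one. Let $R_E$ be the set of values $k<L$ of resonant forms. Choose a non-resonant form $\theta_k$ of value $k$ for each $k\in\Theta_E$ with $k<L$, and a resonant form $\eta_k$ of value $k$ for each $k\in R_E$. These forms are a basis of $W$. The semimodule alone determines a subset of them that is a basis of $W_C$.

\begin{Proposition}\label{prop:basis}
We have $R_E=\{k<L:N-k\notin\Theta_E\}$. For every curvette $C$, the forms
\begin{equation}\label{eq:basis}
\theta_k\quad(k\in\Theta_E,\ k<L),\qquad\eta_{N-\lambda}\quad(\lambda\in\Lambda_C\smallsetminus\Theta_E)
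\end{equation}
are a basis of $W_C$. Moreover, there is a permutation $\sigma$ of $\Lambda_C\smallsetminus\Theta_E$ with $\sigma(\lambda)>N-\lambda$ for all $\lambda$. In particular, $D(\Lambda_C)\geq d(\Lambda_C)$.
\end{Proposition}
\begin{proof}
The forms of Lemma~\ref{lem:large} with $L\leq k<L+n$ pull back to generators of $t^L\C\{t\}\,dt/t$ over $\C\{x\}$. So the kernel of $W\to W_C$ consists of the classes of the forms vanishing on $C$.

Let $\eta=A\,dx+B\,dy$ vanish on $C$. From $dx\wedge\eta=B\,dx\wedge dy$ we get
\begin{equation}\label{eq:B}
\nu_E(\eta)\leq\nu_E(B)+\beta\leq\nu_C(B)+\beta.
\end{equation}
Suppose that $\nu_E(\eta)<L$. Then $\eta$ is monomial, and it is resonant because it vanishes on $C$. As $dx$ is non-resonant, the first inequality in \eqref{eq:B} is an equality. So is the second, because $\nu_E(B)<N$. Together with Lemma~\ref{lem:duality}, this shows that the divisorial values less than $L$ of the forms vanishing on $C$ are exactly the elements of
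$$S=\{k<L\ :\ N-k\notin\Lambda_C\},$$
and that $S\subset R_E$. Consequently the $\theta_k$, together with the $\eta_k$ for $k\in R_E\smallsetminus S$, are a basis of $W_C$. By \eqref{eq:rank}, $\sharp(R_E\smallsetminus S)=\sharp(\Lambda_C\smallsetminus\Theta_E)$.

If $k\in R_E$, then $N-k\notin\Theta_E$. Indeed, a non-resonant form $\theta$ of value $N-k$ would give $\theta\wedge\eta_k=J\,dx\wedge dy$ with $\nu_E(J)=N-K$. By Lemma~\ref{lem:monomial} we would have $\nu_C(J)=c(\Gamma_C)-1$, which is impossible. Hence $k\mapsto N-k$ maps $R_E\smallsetminus S$ injectively into $\Lambda_C\smallsetminus\Theta_E$, and it is a bijection by the count above. This proves the first two assertions.

Finally, consider the invertible matrix of the coefficients $[\,\cdot\,]_\lambda$ of the forms \eqref{eq:basis}, for $\lambda\in\Lambda_C$, $\lambda<L$. The row of $\eta_k$ vanishes in the columns $\lambda\leq k$. Subtract from it multiples of the rows $\theta_{k'}$, $k'>k$, to clear the columns in $\Theta_E$. The remaining square block is invertible, and a nonzero term of its determinant provides $\sigma$.
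\end{proof}

\section{Separatrices near a tangency point}\label{sec:tangency}

In this section we prove Theorems~\ref{th:generic} and~\ref{th:moduli}. The {\em filling} of a list $(a_1,\ldots,a_p)$ of positive integers is the set $\Sigma=\{b_1,\ldots,b_p\}$, where $b_i$ is the least integer $\geq a_i$ different from $b_1,\ldots,b_{i-1}$. This is the parking rule of \cite{KW}.

\begin{Lemma}\label{lem:filling}
If the $i$-th row of a matrix vanishes in the columns of index less than $a_i$, for every $i$, then its first $\ell$ columns have rank at most $\sharp(\Sigma\cap[1,\ell])$.
\end{Lemma}
\begin{proof}
Let $u$ be the largest integer in $[0,\ell]$ outside $\Sigma$. If $a_i\leq u$, then $b_i<u$. So the first $u$ columns have at most $\sharp(\Sigma\cap[1,u])$ nonzero rows. The indices of the other $\ell-u$ columns all lie in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
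Let $P$ be a tangency point of order $r$. The divisor $E$ is obtained from a satellite divisor $E_0$ by $j\geq0$ blow-ups at free points, and $\Curv(E)\subset\Curv(E_0)$. Let $L$ be the number attached to $E_0$ in Section~\ref{sec:monomial}. Every integer $\geq L$ belongs to the semimodule of every curvette. Choose coordinates $(t,u)$ at a free point of $E_0=\{t=0\}$ such that $t$ and $v=u/t^j$ are coordinates centered at $P$.

\smallskip
\noindent{\bf Step 1: the forms of small value.} Let $k=\nu_E(\omega)<L$. We say that $\omega$ is of the {\em first kind} if its residue along $E$ does not vanish at $P$, and of the {\em second kind} otherwise. We claim that a form of the second kind is
\begin{equation}\label{eq:second}
\pi^*\omega=\text{unit}\cdot t^k\Big(\big(jv+O(t)\big)\frac{dt}t+dv\Big).
\end{equation}
Since $k_0=\nu_{E_0}(\omega)\leq k<L$, the form is monomial for $E_0$. If it were non-resonant for $E_0$, it would be of the first kind. So, by \eqref{eq:monomial}, it is a unit times $t^{k_0}(du+T(t,u)\,dt)$ with $T$ holomorphic. Now
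$$du+T\,dt=\big(tT(t,0)+jt^jv+O(t^{j+1})\big)\frac{dt}t+t^j\,dv.$$
The residue vanishes at $P$ only if $tT(t,0)$ has order greater than $j$. This gives \eqref{eq:second}.

In each graded piece of $\Omega^1/\{\nu_E\geq L\}$, the classes whose residue vanishes at $P$ form a subspace of codimension at most one. By \eqref{eq:second}, the coefficient of $dv$ at $P$ is injective on that subspace. Hence the quotient has a basis $\omega_1,\ldots,\omega_p$ with at most one form of each kind for each value. We list the forms of the first kind first, and put $k_i=\nu_E(\omega_i)$.

Let $\delta=1$ if $j=0$ and $\delta=0$ otherwise. Put $a_i=k_i$ for the first kind and $a_i=k_i+\delta$ for the second. When $j=0$ the forms of the second kind are resonant, so in all cases $\nu_C(\omega_i)\geq a_i$ for every $C\in\Curv(E)$. Let $\Sigma=\{b_1,\ldots,b_p\}$ be the filling of $(a_i)$. By Lemma~\ref{lem:filling},
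\begin{equation}\label{eq:upper}
\sharp(\Lambda_C\cap[1,\ell])\leq\sharp(\Sigma\cap[1,\ell])\qquad\text{for }C\in\Curv(E),\ \ell<L.
\end{equation}

\noindent{\bf Step 2: rescaling.} At $P$ the foliation has a first integral $H$ with $dH\neq0$ and $H(0,v)$ of order $r\geq2$. After multiplying by a constant,
$$H=\chi t+v^r+O(t^2,tv,v^{r+1}),\qquad\chi\neq0.$$
Let $C_\varepsilon$ be the separatrix $H=H(0,\varepsilon)$, for small $\varepsilon\neq0$, and put
\begin{equation}\label{eq:scale}
t=\varepsilon^rs/\chi,\qquad v=\varepsilon z.
\end{equation}
After division by $\varepsilon^r$, its equation is $s+z^r-1+O(\varepsilon)=0$. Thus $C_\varepsilon$ is the graph of a function $z(\varepsilon,s)$, holomorphic at $(0,0)$, with $z(0,s)=(1-s)^\alpha$ and $\alpha=1/r$. We use $s$ as a parameter on $C_\varepsilon$.

Divide the pull-back of $\omega_i$ by $\varepsilon^{rk_i}$ if it is of the first kind, and by $\varepsilon^{rk_i+1}$ if it is of the second. The result is holomorphic in $\varepsilon$. Up to a nonzero constant, its value at $\varepsilon=0$ is, respectively,
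\begin{equation}\label{eq:limits}
s^{k_i}\,\frac{ds}s\qquad\text{or}\qquad s^{k_i}\psi_j(s)\,\frac{ds}s,
\end{equation}
where
$$\psi_j=(jz+sz_s)\big|_{\varepsilon=0}=(1-s)^{\alpha-1}\big(j-(j+\alpha)s\big).$$
The term $O(t)$ in \eqref{eq:second} disappears in the limit precisely because $r\geq2$.

\smallskip
\noindent{\bf Step 3: the minors.} Fix $\ell<L$. Consider the minor of the matrix of coefficients with rows $\{i:b_i\leq\ell\}$ and columns $\Sigma\cap[1,\ell]$. At $\varepsilon=0$, a row of the first kind has a single nonzero entry, in its own column $b_i=k_i$. Removing these rows and columns leaves the coefficients of $s^{b_{i'}}$ in $s^{a_i}(\psi_j/s^\delta)$, where $i,i'$ run over the selected forms of the second kind. These $a_i$ are distinct and $a_i\leq b_i$. By Proposition~\ref{prop:superregular}, the determinant is not zero.

So equality holds in \eqref{eq:upper} for $C=C_\varepsilon$, for all $\ell<L$ and all small $\varepsilon\neq0$. Therefore $\Lambda_\F=\Lambda_E=\Sigma\cup\mathbb Z_{\geq L}$.
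\end{proof}

The proof and Proposition~\ref{prop:basis} also give the semimodule explicitly.

\begin{Corollary}\label{cor:rule}
In Theorem~\ref{th:generic}, suppose that $E$ is satellite. Start with $\Theta_E$ and, for each positive integer $l\notin\Theta_E$ in turn, adjoin the least integer greater than $N-l$ that is not yet present, if there is one. The resulting set is $\Lambda_\F$.
\end{Corollary}

\begin{Example}\label{ex:pencil}
Let $2\leq n<m$ be coprime and choose $i,j\geq0$ with $ni+mj=2nm+1$. Consider the pencil
$$(y^n-x^m)^2-x^iy^j=\mu\,x^{2m},\qquad\mu\in\C.$$
In the chart $x=t^n$, $y=t^mu$, its members are the levels of $(u^n-1)^2-tu^j$. There is a tangency point at $u=1$. Hence, for all but finitely many $\mu$, the two branches of this curve are cusps with the least Tjurina number in their topological class.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{th:moduli}]
We work with jets of parametrizations of a fixed large order, greater than $L$. Analytic classes correspond to orbits of the connected algebraic group $\mathbf G$ of jets of coordinate changes in source and target \cite{Ebe,Zar}. The tangent space to the orbit of $\gamma$ consists of the jets of $\xi\circ\gamma+\rho\dot\gamma$, where the vector field $\xi$ and the function $\rho(t)$ vanish at the origin. For a vector field $\mathbf n$ along $\gamma$, put $\langle\mathbf n\rangle=\det(\mathbf n,\dot\gamma)\,dt$. Then
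\begin{equation}\label{eq:orbit}
\langle\xi\circ\gamma+\rho\dot\gamma\rangle=\gamma^*\big(\iota_\xi(dx\wedge dy)\big).
\end{equation}

We first show that some integer $b\geq K$ lies outside $\Lambda_E$. Suppose not, and let $\gamma$ belong to the irreducible variety $\mathcal U$ of jets \eqref{eq:puiseux} with semimodule $\Lambda_E$. For $i\geq\beta$, the form $\langle(0,t^i)\rangle=-nt^{n+i}\,dt/t$ is then the pull-back of some $\iota_\xi(dx\wedge dy)$. We have $\xi(0)=0$, since a form that does not vanish at the origin has differential value at most $\beta$. Also $(0,t^i)=\xi\circ\gamma+\rho\dot\gamma$ for some $\rho$, and the first component shows that $\ord_t\rho\geq1$. So $\mathcal U$ is everywhere tangent to the orbits. By generic smoothness of $\mathbf G\times\mathcal U\to\overline{\mathbf G\,\mathcal U}$, one orbit is open in $\overline{\mathbf G\,\mathcal U}$. This contradicts the hypothesis on $E$.

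Now parametrize the separatrices by $t=X$. By \eqref{eq:coefficients}, their jets are rational functions of the point of $E$. Orbits are locally closed, so if an orbit contains infinitely many of these jets, it contains all but finitely many. In that case, with the notation of the previous proof, \eqref{eq:orbit} shows that for small $\varepsilon\neq0$ the form $\langle\partial_\varepsilon\gamma_\varepsilon\rangle$ agrees with an element of $\gamma_\varepsilon^*\Omega^1$ in all its coefficients of index less than $L$.

On the other hand, $\langle\partial_\varepsilon\gamma_\varepsilon\rangle=\text{unit}\cdot t^K\,\partial_\varepsilon v\,dt/t$, the derivative being taken with $t$ fixed. By \eqref{eq:scale},
$$\partial_\varepsilon v=z+\varepsilon z_\varepsilon-rsz_s\longrightarrow(1-s)^{\alpha-1}\qquad\text{as }\varepsilon\to0.$$
After rescaling, this form gives the limit row $s^K(1-s)^{\alpha-1}$. As $j=0$, the rows of the second kind are $s^{k_i+1}(1-s)^{\alpha-1}$, and \eqref{eq:second} gives $k_i=\nu_E(d\omega_i)\geq K$. So the starting index $K$ is new. Add this row and the column $b$ to the minor of Step 3 with $\ell=L-1$. Since $K\leq b<L$, Proposition~\ref{prop:superregular} shows that the enlarged minor is nonzero for small $\varepsilon$. Its size exceeds $\sharp(\Lambda_E\cap[1,L-1])$, in contradiction with \eqref{eq:rank}.
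\end{proof}

\section{The Wronskian of a dicritical foliation}\label{sec:wronskian}

Let $E$ be a satellite divisor, dicritical for $\F$, and put $\Lambda=\Lambda_\F$. Let $\lambda_1<\cdots<\lambda_p$ be the elements of $\Lambda$ less than $L$. Let $\omega_1,\ldots,\omega_p$ be the forms \eqref{eq:basis} attached to $\Lambda$, with values $k_i$ and monomials $m_i(X,Y)$. By \eqref{eq:dD},
$$\sum_i\lambda_i-\sum_ik_i=D(\Lambda)=D.$$
Parametrize the separatrices by $t=X$. The coefficients \eqref{eq:coefficients} are then rational functions of $v=Y/X$, and we define
\begin{equation}\label{eq:Delta}
\Delta_\F=\frac{X^{\lambda_1+\cdots+\lambda_p}}{m_1\cdots m_p}\,\det\big([\omega_i]_{\lambda_l}\big)_{1\leq i,l\leq p}.
\end{equation}
This is homogeneous of degree $D$. Up to a common factor, the functions $\pi^*\omega_i(\mathbf v)$ in \eqref{eq:coefficients} are equations of the jacobian curves of $\F$ with the $\omega_i$. So $\Delta_\F$ is a generalized Wronskian of jacobian curves, modelled on the one used for Weierstrass points by St\"ohr and Voloch \cite{SV}. Both $\Lambda_\F$ and $\Delta_\F$ are computed from \eqref{eq:coefficients} by linear algebra over $\C(v)$.

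\begin{Lemma}\label{lem:symmetric}
Formula \eqref{eq:Delta} gives the same function if the roles of $X$ and $Y$ are exchanged.
\end{Lemma}
\begin{proof}
Let $C_P$ be non-special. The space $W_{C_P}$ has a basis with pull-backs $(t^{\lambda_l}+\cdots)\,dt/t$, and the determinant in \eqref{eq:Delta} is that of $\omega_1,\ldots,\omega_p$ in any such basis. Replacing the parameter $X$ by $Y=vX$ multiplies it by $v(P)^{-(\lambda_1+\cdots+\lambda_p)}$, which compensates for the change in the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plucker}]
By Lemma~\ref{lem:symmetric}, we may assume that $v_0=v(P)$ is finite. Then $w_P$ is the order of $\Delta_\F(1,v)$ at $v_0$.

(i) The entries of the determinant are holomorphic at $P$ and the $m_i(1,v_0)$ are nonzero, so $w_P\geq0$. If $\Lambda_{C_P}=\Lambda$, the determinant does not vanish at $P$, by Proposition~\ref{prop:basis}. In particular $\Delta_\F\neq0$. Conversely, if it does not vanish at $P$, the columns $\lambda_1,\ldots,\lambda_p$ are independent there. By \eqref{eq:rank}, $\sharp(\Lambda_{C_P}\cap[1,\ell])\geq\sharp(\Lambda\cap[1,\ell])$ for all $\ell<L$. The opposite inequalities hold by semicontinuity, so $\Lambda_{C_P}=\Lambda$.

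(ii) Apply the rescaling \eqref{eq:scale} to the coordinates $(t,v-v_0)$. The $\theta_k$ are of the first kind, and the $d$ forms $\eta_{N-\lambda}$ are of the second. The normalized rows have the limits \eqref{eq:limits}. The limit determinant is nonzero by Proposition~\ref{prop:superregular}, whose hypothesis is supplied by the permutation $\sigma$ of Proposition~\ref{prop:basis}. The normalizing factors of the rows have total order $d+r\sum k_i$ in $\varepsilon$. Returning from $s$ to $t$ multiplies the column $\lambda$ by $(\chi/\varepsilon^r)^\lambda$. Hence
$$w_P=d+r\sum k_i-r\sum\lambda_i=d-rD.$$

(iii) and (iv). Put $r=0$ in (iii) and $r=1+\tang_P$ in (iv). We claim that, with $t=\varepsilon^rs$, the leaf through $(0,v_0+\varepsilon)$ is $v=v_0+\varepsilon z(\varepsilon,s)$, where $z$ is holomorphic at $(0,0)$ and $z(\varepsilon,0)=1$. In (iii) this holds because the foliation is regular and $v=0$ is a leaf. In (iv) we have
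$$Q(\varepsilon^rs,v_0+\varepsilon z)=\varepsilon^{r-1}\big(q_0z^{r-1}+O(\varepsilon)\big),\qquad q_0\neq0,$$
so the equation $dz/ds=-\varepsilon^{r-1}R/Q$ is holomorphic near $(\varepsilon,s,z)=(0,0,1)$. This proves the claim.

Divide the pull-back of $\omega_i$ by $\varepsilon^{rk_i}m_i(1,v_0+\varepsilon)$. By \eqref{eq:monomial}, its coefficients in $s$ are then holomorphic at $\varepsilon=0$. This is also true at the corner $v_0=0$, where $v^{p'}=\varepsilon^{p'}z^{p'}$ and $dv/v=dz/z$. Counting powers of $\varepsilon$ as in (ii) gives $w_P\geq-rD$.
\end{proof}

\begin{Example}
Let $E$ be the cuspidal divisor with $(n,m)=(4,9)$, so that $N=36$ and $L=27$. Corollary~\ref{cor:rule} gives $\Lambda_E\smallsetminus\Theta_E=\{14,19,23\}$, whence $d=3$ and $D=4$. Suppose that $\pi^*\F$ is regular along $E$, with normal crossings at the corners and $T\geq1$ tangency points, all of order two. Then the special separatrices and the corners have total weight $4+5T$.

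We can take $\eta_{13}=4x\,dy-9y\,dx$, $\eta_{17}=x\eta_{13}$ and $\eta_{22}=y\eta_{13}$. On the branch $x=t^4$, $y=at^9(1+c_1t+c_2t^2+\cdots)$, the forms
$$\eta_{13},\qquad\eta_{17}-\frac{4c_1}{9a^2}\,y\,dy,\qquad\frac1a\,\eta_{22}$$
begin with $4c_1t^{14}$, $8(c_2-\frac{19}{18}c_1^2)t^{19}$ and $4c_1t^{23}$. So, when $\Lambda_\F=\Lambda_E$, the Wronskian is $c_1^2(c_2-\frac{19}{18}c_1^2)\,t^4$ up to a constant. It is expressed in $X=x^7/y^3$ and $Y=y/x^2$ through their initial terms $t/a^3$ and $at$.

For the totally dicritical foliation in \cite[Example 9.2]{CGS}, $c_1=a^{-3}$ and $c_2=(37a^4-18)/(18a^6)$. We find $\Delta_\F=X^3(Y-X)$ up to a constant. The factor $Y-X$ is the special separatrix $a^4=1$ found there, and the remaining weight is at a corner.
\end{Example}

\section{Totally dicritical foliations and constant semimodules}\label{sec:total}

We keep the notation of Section~\ref{sec:monomial}. A foliation is totally $E$-dicritical if and only if its transform at $O$ is defined by
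\begin{equation}\label{eq:radial}
\frac{dY}Y-\big(1+G(X,Y)\big)\frac{dX}X=0,\qquad G(O)=0.
\end{equation}
Every finite jet of $G$ occurs. Indeed, the blow-ups are algebraic, so a logarithmic form at $O$ can be approximated to any order by one that is rational in $x,y$. Clearing denominators gives a foliation in $(\C^2,0)$. In Theorem~\ref{th:total}(b), the word general refers to the $L$-jet of $G$.

\begin{proof}[Proof of Theorem~\ref{th:total}]
(a) By Theorem~\ref{th:plucker}(i) and (iii), $\Delta_\F$ has no poles, and its zeros outside $XY=0$ are exactly the points of the special separatrices.

(b) Form the expression \eqref{eq:Delta} with $\Lambda_E$ in place of $\Lambda_\F$, and set $X=1$, $Y=v$. As in Theorem~\ref{th:plucker}(iii), it is holomorphic at $v=0$. By \eqref{eq:monomial} and \eqref{eq:radial}, its value there is the determinant of the coefficients of the forms
$$t^{k_i}z^{p_i'}\,\big(U_i+V_i+V_iG\big)(t,0)\,\frac{dt}t,\qquad\text{where }\ \frac{t\dot z}z=G(t,0),\quad z(0)=1.$$
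This value is a polynomial in the $L$-jet of $G$. To see that the polynomial is not zero, take $G(t,0)=\varepsilon s(1-s)^{-1/2}$ with $t=\varepsilon^2s$, and let $\varepsilon\to0$. Then $z=1+O(\varepsilon)$, and $U_i+V_i=O(\varepsilon^2)$ for the resonant forms. After normalization, the rows tend to $s^{k_i}$ for the non-resonant forms and to $s^{k_i+1}(1-s)^{-1/2}$ for the resonant ones. The limit determinant is nonzero by Propositions~\ref{prop:basis} and~\ref{prop:superregular}.

When this polynomial does not vanish, the argument of Theorem~\ref{th:plucker}(i) gives $\Lambda_\F=\Lambda_E$, and the corner has weight zero. The other corner gives a second nonempty Zariski open condition. When both hold, the special separatrices have total weight $D(\Lambda_E)$. If there are none, then $d(\Lambda_E)\leq D(\Lambda_E)=0$, so $\Lambda_E=\Theta_E$. Every $\Lambda_C$ contains $\Theta_E$ and $\Lambda_E$ maximizes \eqref{eq:rank}, so all the curvettes then have semimodule $\Theta_E$.

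(c) Let $C$ be a curvette and $\Lambda=\Lambda_C$. By Proposition~\ref{prop:basis}, the elements of $\Lambda\smallsetminus\Theta_E$ lie strictly between $N-L=\bar\beta$ and $L$. If $e=2$ there are none, and any totally $E$-dicritical foliation will do. This agrees with the description of that case in \cite{AH}.

Assume $e\geq3$, and take the integer $l\in(\bar\beta-e,\bar\beta]$ with $l\equiv2\beta\pmod e$. A form of divisorial value $l$ would have an initial monomial $\tau^iZ^j$ with $j\geq2$, and \eqref{eq:support} would give $l\geq\bar\beta+\beta$. So $l\notin\Theta_E$, and therefore $l\notin\Lambda$. It follows that
$$N+1-c(\Lambda)\leq N-l<L+\beta.$$
By Lemma~\ref{lem:duality} and \eqref{eq:B}, there is a form $\eta$ vanishing on $C$ with $k=\nu_E(\eta)\leq N+1-c(\Lambda)$. It is monomial, hence resonant, and it defines a totally $E$-dicritical foliation with $C$ as a separatrix.

We conclude with the jacobian formula of \cite{Gom,CGS}. Given $\omega\in\Omega^1$, write $\omega\wedge\eta=J\,dx\wedge dy$. In coordinates where $\eta=\text{unit}\cdot t^k\,dv$, we read off
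$$\nu_{C_P}(J)=\nu_{C_P}(\omega)+k-K.$$
If $\nu_{C_P}(\omega)<c(\Lambda)+n$ for one free point $P$, then $\nu_E(J)<N$. So $J$ is monomial and $\nu_{C_P}(\omega)$ does not depend on $P$. Thus all the $\Lambda_{C_P}$ agree with $\Lambda$ below $c(\Lambda)+n$. They are stable under addition of $n$, so they are equal to $\Lambda$.
\end{proof}

\begin{Remark}
In Theorem~\ref{th:generic}, the tangency point cannot be replaced by a singular point of $\pi^*\F$ on $E$. Let $\eta$ define one of the foliations in (c), and let $h=0$ be a curvette. For large $i$, the foliation $h\eta+x^i\,dx=0$ is singular at a free point of $E$. Its separatrices through the other free points agree to high order with those of $\eta$, so they have the prescribed semimodule.
\end{Remark}

\begin{Remark}
Theorem~\ref{th:moduli} also needs the tangency. For a cuspidal divisor we can take $\phi=0$, so that $X,Y$ are Laurent monomials in $x,y$. By finite determinacy, any cusp of the class is equivalent to one given by $Y=Xg(X)$, with $g$ a polynomial and $g(0)\neq0$. The rational function $Y/(Xg(X))$ defines a totally $E$-dicritical foliation whose separatrices $C_P$ are all images of that cusp under diagonal linear maps.
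\end{Remark}

\appendix
\section{Minors of triangular Toeplitz matrices}\label{sec:appendix}

Let $h=\sum_{k\geq0}h_ks^k$, and put $h_k=0$ for $k<0$. We say that $h$ is {\em superregular} if
$$\det(h_{b_l-a_i})_{1\leq i,l\leq p}\neq0$$
whenever $a_1,\ldots,a_p$ are distinct integers, $b_1,\ldots,b_p$ are distinct integers, and $a_i\leq b_i$ for all $i$. These inequalities survive sorting both lists, so we assume that the lists are increasing.

The condensation argument in the next lemma is the one used for restricted Cauchy matrices in \cite{CY}, and for totally positive matrices by Chepuri and Sherman-Bennett \cite{CSB}. We include it in the form we need.

\begin{Lemma}\label{lem:stieltjes}
Suppose that $h_k=\int\xi^k\,d\mu(\xi)$ for $k\geq0$, where $\mu$ is a positive measure on $(0,\infty)$ with infinite support. Then $h$ is superregular.
\end{Lemma}
\begin{proof}
Let $T=(h_{b_l-a_i})$ and let $z(T)$ be the number of its zero entries. They all lie below the diagonal. We prove by induction on $p$ that $\det T$ is nonzero, with sign $(-1)^{\binom p2-z(T)}$. The exponent is the number of nonzero entries below the diagonal.

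If $a_p\leq b_1$, there are no zero entries, and
$$\det T=\int_{\xi_1<\cdots<\xi_p}\det\big(\xi_k^{a_p-a_i}\big)\,\det\big(\xi_k^{b_l-a_p}\big)\,d\mu(\xi_1)\cdots d\mu(\xi_p).$$
A generalized Vandermonde determinant with increasing exponents and increasing positive nodes is positive. The exponents in the first factor decrease, so the sign is $(-1)^{\binom p2}$. If $a_{i+1}>b_i$ for some $i$, the matrix is block triangular and we apply the induction hypothesis to the blocks.

In the remaining case, $p\geq3$, $a_{i+1}\leq b_i$ for all $i$, and the entry $(p,1)$ is zero. Let $T^i_l$ be obtained by deleting row $i$ and column $l$, and let $T_0$ be obtained by deleting the first and last rows and columns. The Desnanot--Jacobi identity is
$$\det T\,\det T_0=\det T^1_1\,\det T^p_p-\det T^1_p\,\det T^p_1.$$
The induction hypothesis applies to the five smaller matrices. Of the four corner entries of $T$, only $(p,1)$ vanishes, so
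$$z(T^1_1)+z(T^p_p)+1=z(T^1_p)+z(T^p_1)=z(T)+z(T_0).$$
Hence the two products on the right have opposite signs, and their difference has sign $(-1)^{z(T)+z(T_0)+1}$. Since $\binom p2-\binom{p-2}2$ is odd, $\det T$ has the stated sign.
\end{proof}

\begin{Lemma}\label{lem:inverse}
If $h$ is superregular, then so is $1/h$.
\end{Lemma}
\begin{proof}
Note that $h_0\ne0$. Translate the sets $I=\{a_i\}$ and $J=\{b_i\}$ into an interval $[1,m]$, and let $T=(h_{b-a})_{1\leq a,b\leq m}$. The corresponding matrix for $1/h$ is $T^{-1}$. By Jacobi's identity, its minor with rows $I$ and columns $J$ is $\pm\det T_{J^c,I^c}/\det T$. The condition $a_i\leq b_i$ says that $\sharp(I\cap[1,\ell])\geq\sharp(J\cap[1,\ell])$ for all $\ell$. So it also holds for the pair $(J^c,I^c)$.
\end{proof}

\begin{Proposition}\label{prop:superregular}
For $0<\alpha<1$ and $j>0$, the series $(1-s)^{\alpha-1}$ and $\psi_j=(1-s)^{\alpha-1}(j-(j+\alpha)s)$ are superregular.
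\end{Proposition}
\begin{proof}
The coefficients of the first series are
$$\frac{\sin\pi\alpha}\pi\int_0^1\xi^k\,\xi^{-\alpha}(1-\xi)^{\alpha-1}\,d\xi,$$
so Lemma~\ref{lem:stieltjes} applies. The function $1/\psi_j$ is meromorphic in $\C\smallsetminus[1,\infty)$ and is $O(|s|^{-\alpha})$ at infinity. Its only pole is $s_0=j/(j+\alpha)\in(0,1)$. Cauchy's formula, with a contour around the cut, gives
$$\frac1{\psi_j(s)}=\frac{(1-s_0)^{1-\alpha}}{(j+\alpha)(s_0-s)}+\frac{\sin\pi\alpha}\pi\int_1^\infty\frac{(u-1)^{1-\alpha}}{(j+\alpha)u-j}\,\frac{du}{u-s}.$$
Expand in powers of $s$ and put $\xi=1/u$. The coefficients of $1/\psi_j$ are then the moments of a positive density on $(0,1)$ together with a positive mass at $1/s_0$. Lemmas~\ref{lem:stieltjes} and~\ref{lem:inverse} complete the proof.
\end{proof}

\end{document}
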